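\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,float,array}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Steady states of the Kuramoto--Sivashinsky equation]{Steady states of the Kuramoto--Sivashinsky equation in three dimensions:\\ Liouville theorems, existence and refined asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entire solutions of
\begin{equation}\tag{*}
\Delta^2u+\Delta u+\tfrac12|\nabla u|^2=0\quad\mbox{in }\R^N.
\end{equation}
Cao and Titi showed that they are constant if $N\le 2$, whereas for $N=3$ a non-constant radial solution was found by Michelson. We determine the optimal growth condition that restores the Liouville property in $\R^3$, both for radial solutions of any size and for solutions without symmetry for which $(1+|x|)|\nabla u|$ is small: such a solution is constant whenever $u(x)+\log\log|x|\to+\infty$ as $|x|\to\infty$. In particular, it is constant if it is bounded from below.

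For every $N\ge3$, we construct an infinite-dimensional family of non-radial solutions, parametrised by the small solutions of the Helmholtz equation. They are bounded if $N\geq 4$. If $N=3$, then $u(x)+\log\log|x|$ has a finite limit for every non-constant member of the family, however small, and we identify the next term in the expansion. Finally, every non-constant radial solution in $\R^3$ is asymptotic to either $-\log\log|x|$ or $-2\log|x|$, and both profiles occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Whether a nonlinear elliptic equation has non-constant entire solutions, and how such solutions behave at infinity, are basic questions of the qualitative theory. For $\Delta u+\frac12|\nabla u|^2=0$, the answer does not depend on the dimension: $e^{u/2}$ is a positive harmonic function, so $u$ is constant. Adding a bilaplacian destroys this transformation, together with the maximum principle.

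In this paper, we consider the real-valued classical (hence smooth) solutions of
\begin{equation}\label{eq1}
\Delta^2u+\Delta u+\tfrac12|\nabla u|^2=0\quad\mbox{in }\R^N.
\end{equation}
These are the time-independent solutions of the Kuramoto--Sivashinsky equation, a model for phase turbulence and for unstable flame fronts (see \cite{KT,Si,Mi1}). Cao and Titi \cite{CT} proved that all solutions of \eqref{eq1} are constant when $N=1,2$. Their theorem cannot hold in this form for $N=3$: as they report, Michelson obtained a non-constant radial solution in $\R^3$ by asymptotic methods (see \cite[Section 1]{CT} and \cite{Mi2}). This leaves two questions in dimension three, for which we know of no earlier answer. Which condition at infinity restores the Liouville property, and is boundedness enough? Are there steady states without radial symmetry, and what do they look like?

We answer the second question. We answer the first one for all radial solutions, and for all solutions that are small in the seminorm
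$$ [u]:=\sup_{x\in\R^N}\jx^n\,|\nabla u(x)|,\quad\mbox{where } n:=\frac{N-1}{2}\ \mbox{ and }\ \jx:=(1+|x|^2)^{1/2}.$$
The rate $|x|^{-n}$ is that of the spherical waves solving the linearised equation. Table~\ref{tab1} summarises our findings for $N=3$. Throughout, $x=r\theta$ with $r=|x|$ and $\theta\in S:=\mathbb S^{N-1}$, and $\M[F]$ is the mean value of $F$ with respect to $\theta$.

\begin{table}[H]
\centering
\caption{Profiles at infinity of the non-constant solutions of \eqref{eq1} for $N=3$}
\label{tab1}
\small
\begin{tabular}{|p{4.7cm}|p{6.2cm}|p{2cm}|}
\hline
Behaviour as $|x|\to\infty$ & Solutions with this behaviour & Theorems\\ \hline
$u+\log\log|x|\to+\infty$ & none that is radial or has $[u]\le\varepsilon_0$ & Theorem \ref{th1}\\ \hline
$u+\log\log|x|\to\gamma\in\R$ & an infinite-dimensional family & Theorem \ref{th2}\\ \hline
$u+2\log|x|\to\gamma\in\R$ & at least two radial ones, up to constants & Theorem \ref{th3}\\ \hline
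\end{tabular}
\end{table}

\subsection{The Liouville property in dimension three}

Our first result applies, in particular, to the solutions that are bounded from below.

\begin{theorem}[Liouville property, $N=3$]\label{th1}
There exists $\varepsilon_0>0$ with the following property. Let $N=3$ and $u$ be a solution of \eqref{eq1} such that
\begin{equation}\label{hyp}
\lim_{|x|\to\infty}\big(u(x)+\log\log|x|\big)=+\infty.
\end{equation}
\begin{itemize}
\item[(A)] If $[u]<\infty$, then $\nabla u\in L^2(\R^3)$.
\item[(B)] If $[u]\le\varepsilon_0$, then $u$ is constant.
\item[(C)] If $u$ is radial, then $u$ is constant.
\end{itemize}
\end{theorem}

\subsection{Non-radial solutions and their universal profile}

Let $N\ge3$ and $\mathcal H:=L^2(\R^N,\jx^{-2}dx)$. Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto the closed subspace
$$\mathcal K:=\{\varphi\in\mathcal H:\ \Delta\varphi+\varphi=0\}.$$
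We fix an integer $k>n+2$. With $\Omega^\alpha$ denoting a product of $|\alpha|$ of the rotation fields $x_i\partial_j-x_j\partial_i$, we set
$$\|F\|_k:=\sum_{|\alpha|\le k}\|\Omega^\alpha F\|_{L^2(\R^N)}\quad\mbox{and}\quad \|F\|_{k,*}:=\|\jx^{-1}F\|_k .$$
For each spherical harmonic $Y_\ell$ of degree $\ell$, the function $r^{1-N/2}J_{\ell+N/2-1}(r)\,Y_\ell(\theta)$ lies in $\mathcal K$ and has finite norm $\|\cdot\|_{k,*}$.

\begin{theorem}[Profile $-\log\log|x|$]\label{th2}
Let $N\geq 3$. There exist positive constants $\varepsilon_0$, $\varepsilon_1$ and $C$ such that the following hold.
\begin{itemize}
\item[(A)] If $u_1$ and $u_2$ solve \eqref{eq1} and $[u_1],[u_2]\le\varepsilon_0$, then $\Delta u_1,\Delta u_2\in\mathcal H$. If, moreover, $\Pi\Delta u_1=\Pi\Delta u_2$, then $u_1-u_2$ is constant.
\item[(B)] For every $\varphi\in\mathcal K$ with $\|\varphi\|_{k,*}\le\varepsilon_1$, equation \eqref{eq1} has a solution $u_\varphi$ satisfying
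$$u_\varphi(0)=0,\quad -\Pi\Delta u_\varphi=\varphi\quad\mbox{and}\quad [u_\varphi]\le C\|\varphi\|_{k,*}\le\varepsilon_0.$$
If $N\ge4$, then $u_\varphi$ has a finite limit at infinity.
\item[(C)] Let $N=3$, $\varphi\ne0$ and $u=u_\varphi$. Then, there exist $\gamma\in\R$ and a continuous function $\mathcal B:S\to\mathbb C$ with $\M[|\mathcal B|^2]=4$ such that, uniformly in $\theta$ as $r\to\infty$,
\begin{equation}\label{prof}
\begin{aligned}
u(r\theta)&=-\log\log r+\gamma-\frac32\Big(1+\M\big[|\nabla_S\Phi|^2\big]\Big)\frac{\log\log r}{\log r}\,(1+o(1)),\\
-\Delta u(r\theta)&=\frac{\im\big(\mathcal B(\theta)\,e^{ir}\big)+o(1)}{r\sqrt{\log r}}.
\end{aligned}
\end{equation}
Here, $\Phi$ is the solution of $-\Delta_S\Phi=\frac14|\mathcal B|^2-1$ on $S$ with $\M[\Phi]=0$.
\end{itemize}
\end{theorem}

In \eqref{prof}, neither the leading term of $u$ nor the mean square amplitude of $\Delta u$ depends on $\varphi$.

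By (A), we have $u_{\varphi\circ O}=u_\varphi\circ O$ for every orthogonal map $O$. Thus, $u_\varphi$ and $\varphi$ have the same orthogonal symmetries. If $\varphi$ is even and non-radial, then $u_\varphi$ is not radial about any point. Indeed, an even function that is radial about $x_0\ne0$ is $2x_0$-periodic, whereas $\nabla u_\varphi\to0$ at infinity. Since $\varphi$ may also be taken radial, \eqref{prof} shows that parts (B) and (C) of Theorem~\ref{th1} both fail if the limit in \eqref{hyp} is allowed to be finite. Together with \cite{CT}, Theorems~\ref{th1} and \ref{th2} also give the following.

\begin{cor}
Equation \eqref{eq1} has a bounded non-constant radial solution if and only if $N\ge4$.
\end{cor}

\subsection{Radial solutions of arbitrary size}

\begin{theorem}[Radial profiles, $N=3$]\label{th3}
Let $N=3$. Every non-constant radial solution of \eqref{eq1} satisfies either \eqref{prof}, with $\mathcal B$ constant and $\Phi=0$, or
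\begin{equation}\label{prof2}
u(r)=-2\log r+\gamma+O(1/r)\quad\mbox{as }r\to\infty,\ \mbox{for some }\gamma\in\R.
\end{equation}
The set $\mathcal G$ of the values taken by $-\Delta u(0)$ on the radial solutions of \eqref{eq1} is a compact neighbourhood of $0$. The solutions corresponding to $\min\mathcal G$ and $\max\mathcal G$ satisfy \eqref{prof2}.
\end{theorem}

\subsection{Discussion on our results}\

{\em 1. Relation to earlier work.} In view of Michelson's work, we claim no priority for the existence of radial solutions in $\R^3$ or for the form of their expansions. The point of Theorem~\ref{th3} is that its list is complete. The radial equation has a third family of solutions near infinity, namely $u=\gamma+\mu/r+o(1/r)$, and we prove that none of its non-constant members extends to an entire solution.

Small non-radial solutions of nonlinear Helmholtz equations were constructed by Guti\'errez \cite{Gu}, by Mandel \cite{Ma}, and by Gell-Redman, Hassell, Shapiro and Zhang \cite{GHSZ}; see \cite{BCM} for fourth order operators. The solutions in \cite{GHSZ} have the far field of a linear wave, and quadratic terms in the gradient are admitted there for $N\ge6$. For $N=3$, the nonlinearity in \eqref{eq1} is of long range, and \eqref{prof} shows that it changes the rate of decay.

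\vspace{0.2cm}
{\em 2. Strategy of the proofs.} We split $u$ into a slowly varying part $\psi:=u+\Delta u$ and an oscillating part $v:=-\Delta u$. Then, \eqref{eq1} is equivalent to
\begin{equation}\label{sys}
-\Delta\psi=f,\quad \Delta v+v=f,\quad\mbox{where } u=\psi+v\ \mbox{ and }\ f:=\tfrac12|\nabla u|^2.
\end{equation}
For $N=3$, the oscillations of $v$ produce, on average, a source of size $|x|^{-2}$ in the first equation, which makes $\psi$ decrease. In turn, the term $\nabla\psi\cdot\nabla v$ in the second equation damps $v$ by the factor $e^{\psi/2}$. We reduce this feedback to a first order ODE for $e^{-\M[\psi]}$, which grows linearly in $\log r$. A change of unknown of this kind is used in \cite[Section 10]{CF} to obtain logarithmic corrections for second order equations with gradient-dependent absorption.

The existence proof combines $L^2$-estimates for rotation fields with an ODE along rays and a quadratic normal form. These ideas come from the study of wave and Klein--Gordon equations (see \cite{Kl,Sh,De,LS}). Theorem~\ref{th1}~(A) rests on a growth estimate of Rellich--Kato type \cite{Ka}. For Theorem~\ref{th1}~(C), we use the Borel--Laplace transform. This transform is a familiar tool for detecting oscillatory tails in singularly perturbed problems (see \cite{PRG}, and \cite{GH} for non-existence of one-dimensional Kuramoto--Sivashinsky fronts). Here there is no small parameter, and we prove instead that the Borel transform is positive.

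\vspace{0.2cm}
{\em 3. What remains open.} We do not prove that every bounded solution in $\R^3$ is constant: large non-radial solutions are not covered. For those with $[u]<\infty$, Theorem~\ref{th1}~(A) reduces the question to solutions with $\nabla u\in L^2(\R^3)$.

\vspace{0.2cm}
\noindent{\bf Structure of the paper.} Section~\ref{s2} contains the common tools. Sections~\ref{s3}, \ref{s4} and \ref{s5} prove Theorems~\ref{th1}, \ref{th2} and \ref{th3}, respectively.

\section{Linear estimates and the equation along rays}\label{s2}

Throughout this section, $N\ge3$. If $u$ solves \eqref{eq1} and $[u]<\infty$, then interior estimates for $u-u(x)$ in $B_1(x)$ give
\begin{equation}\label{der}
|D^ju(x)|\le C_j\jx^{-n}\quad\mbox{for every }j\ge1.
\end{equation}
For $N=3$, we define $E$ and $c$ by
\begin{equation}\label{Ec}
E(r):=e^{\M[\psi](r)}\quad\mbox{and}\quad c(r):=-\frac{rE'(r)}{E(r)}=\frac1r\int_0^rs^2\M[f](s)\,ds\ge0.
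\end{equation}
Thus, $E$ is non-increasing. If $|\nabla\psi|\le C/\jx$, then $\psi-\M[\psi]$ is bounded, so that $e^\psi$ is comparable to $E$.

For every smooth function $\phi$, integration by parts gives the Rellich identity
\begin{equation}\label{rel}
\begin{aligned}
\int_{B_R}(|\nabla\phi|^2+\phi^2)=&\int_{\partial B_R}\big[R\,(2\phi_r^2-|\nabla\phi|^2+\phi^2)+2n\phi\phi_r\big]\\
&-2\int_{B_R}(\Delta\phi+\phi)(x\cdot\nabla\phi+n\phi).
\end{aligned}
\end{equation}
Let $K:=\nabla(-\Delta)^{-1}$. Its kernel is bounded by $C|x-y|^{1-N}$.

\begin{lemma}\label{lin}
The following assertions hold.
\begin{itemize}
\item[(a)] We have $\|\nabla KF\|_{L^2}=\|F\|_{L^2}$ and $\|\jx^{-s}KF\|_{L^2}\le C\|\jx^{1-s}F\|_{L^2}$ for $s\in[0,1]$.
\item[(b)] If $|F|\le\jx^{1-N}$, then $|KF|\le C\jx^{2-N}\le C\jx^{-n}$. If also $-\Delta h=F$ and $\nabla h\to0$ at infinity, then $\nabla h=KF$.
\item[(c)] Every smooth $\phi\in H^1(\R^N)$ satisfies $\|\phi\|_{H^1}\le C\|\jx(\Delta\phi+\phi)\|_{L^2}$.
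\item[(d)] For every $F\in L^2(\R^N)$, there is a unique $TF\in\mathcal H$ such that $(\Delta+1)TF=F$ and $\Pi TF=0$. Moreover, for $l=0$ and $l=k$,
$$\sum_{j=0}^2\|D^jTF\|_{l,*}+\|KF\|_{l,*}+\|\nabla KF\|_l\le C\|F\|_l.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The equality is Plancherel's. The inequality is Hardy's for $s=1$ and its dual for $s=0$. The other values of $s$ follow by interpolation.

(b) The bound on $KF$ follows from the bound on the kernel. The field $\nabla h-KF$ is harmonic and vanishes at infinity.

(c) The boundary term in \eqref{rel} tends to zero along a sequence of radii $R\to\infty$. We conclude by the Cauchy--Schwarz inequality.

(d) By (c), the linear form $(\Delta+1)\phi\mapsto\int F\phi$, where $\phi\in C_c^\infty(\R^N)$, has norm at most $C\|F\|_{L^2}$ on a subspace of $L^2(\jx^2dx)$. Hence, there is $w\in\mathcal H$ with $(\Delta+1)w=F$ and $\|w\|_{\mathcal H}\le C\|F\|_{L^2}$. We take $TF=w-\Pi w$, and uniqueness is clear. Interior $H^2$-estimates on unit balls and (a) give the inequality for $l=0$. By uniqueness, $T$ commutes with rotations, as does $(-\Delta)^{-1}$. The commutator of a rotation field with $\partial_j$ is a linear combination of the $\partial_i$, so the case $l=k$ follows.
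\end{proof}

Let $(\psi,v)$ solve \eqref{sys}. For fixed $\theta\in S$, with primes denoting derivatives in $r$, we set
$$y(r):=r^nv(r\theta)\quad\mbox{and}\quad Z:=y'+iy.$$
The equation for $v$ reads
\begin{equation}\label{ray}
Z'=iZ+r^nf+r^{-2}\big(n(n-1)-\Delta_S\big)y.
\end{equation}
If $N=3$, then $rv_r=y'-y/r$. With $p:=\psi_r$ and $g:=\frac r2|\nabla\psi|^2$, equation \eqref{ray} becomes
\begin{equation}\label{ray3}
Z'=iZ+g+p\re Z+\frac{(\re Z)^2}{2r}+\mathfrak r,
\end{equation}
where, writing $\nabla_\tau=r^{-1}\nabla_S$,
\begin{equation}\label{rem}
\mathfrak r=-\frac{py}{r}-\frac{yy'}{r^2}+\frac{y^2}{2r^3}+r\,\nabla_\tau\psi\cdot\nabla_\tau v+\frac r2|\nabla_\tau v|^2-\frac{\Delta_Sy}{r^2}.
\end{equation}

\begin{lemma}\label{nf}
Let \eqref{ray3} hold on a subinterval of $[1,\infty)$ on which $r|p|+r|g|+|Z|^2\le\Lambda\le\Lambda_0$. We define
$$\widetilde Z:=Z-ig-\frac i4\,p\,\overline Z+\frac{i}{8r}\Big(Z^2-2|Z|^2-\frac13\overline Z^{\,2}\Big).$$
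Then, for a constant $C$ depending only on $\Lambda_0$, we have
$$|\widetilde Z-Z|\le \frac{C\Lambda}{r}\quad\mbox{and}\quad\Big|\widetilde Z'-\Big(i+\frac p2\Big)\widetilde Z\Big|\le C\Big(\frac{\Lambda}{r^2}+|p'|+|g'|+|\mathfrak r|\Big).$$
\end{lemma}

\begin{proof}
The first bound is clear. Let $\mathcal D=d/dr-i$, and let $\equiv$ mean equality up to terms bounded by the right-hand side of the second bound. Since $|Z'-iZ|\le C\Lambda/r+|\mathfrak r|$, we find that
$$\mathcal D(-ig)\equiv-g,\quad \mathcal D\Big(-\frac i4p\overline Z\Big)\equiv-\frac p2\overline Z,\quad \mathcal D\Big[\frac{i}{8r}\Big(Z^2-2|Z|^2-\frac13\overline Z^{\,2}\Big)\Big]\equiv-\frac{(\re Z)^2}{2r}.$$
Adding these to \eqref{ray3}, we get $\mathcal D\widetilde Z\equiv\frac p2Z\equiv\frac p2\widetilde Z$.
\end{proof}

\section{The Liouville property for $N=3$ (Proof of Theorem~\ref{th1})}\label{s3}

Throughout this section, $N=3$ and $u$ is a solution of \eqref{eq1}. Part (A) of Theorem~\ref{th1} is Lemma~\ref{fin}. Part (B) follows from Lemmas~\ref{fin} and \ref{small}, and part (C) from Lemmas~\ref{fin}, \ref{raddec} and \ref{radfin}.

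\begin{lemma}\label{fin}
If $[u]<\infty$ and \eqref{hyp} holds, then $\nabla u\in L^2(\R^3)$.
\end{lemma}

\begin{proof}
The constants in this proof may depend on $u$. We define
$$h:=e^{\psi/2},\quad \mathfrak e:=v^2+|\nabla v|^2+|\nabla\psi|^2+\jx^{-4}\quad\mbox{and}\quad V(R):=\int_{B_R}(v^2+|\nabla v|^2).$$
By \eqref{der}, we have $\mathfrak e+f+|\nabla f|\le C\jx^{-2}$. The Schauder estimate with exponent $1/8$ for $-\Delta\psi=f$ in $B_{|x|/2}(x)$ gives $|D^2\psi|\le C\jx^{-15/8}$. Since $h^2$ is comparable to $E$ and $v\to0$ at infinity, \eqref{hyp} implies that
\begin{equation}\label{hb}
h\le C,\quad h^{-2}\le C\log(2+|x|)\quad\mbox{and}\quad 1/E(r)=o(\log r)\ \mbox{ as }r\to\infty.
\end{equation}

{\bf Step 1.} {\em A change of unknown.} Let $G:=\frac12|\nabla\psi|^2$, $w:=v-\frac14v^2-G$ and $z:=w/h$. From \eqref{sys}, we compute
$$(\Delta+1)w=\nabla\psi\cdot\nabla v+\tfrac14v^2-\tfrac12vf-\Delta G,\quad\mbox{where }\Delta G=|D^2\psi|^2-\nabla\psi\cdot\nabla f.$$
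Moreover, $|w-v|+|\nabla(w-v)|\le C\jx^{-1}\sqrt{\mathfrak e}$ and $|D^2\psi|^2\le C\jx^{-7/4}\sqrt{\mathfrak e}$. Hence,
$$(\Delta+1)w-\nabla\psi\cdot\nabla w=\tfrac14w^2+O\big(\jx^{-7/4}\sqrt{\mathfrak e}\,\big).$$
Since $\Delta w-\nabla\psi\cdot\nabla w=h\Delta z+(\frac12\Delta\psi-\frac14|\nabla\psi|^2)w$, we arrive at
\begin{equation}\label{zeq}
\Delta z+z=\tfrac14hz^2+O\big(h^{-1}\jx^{-7/4}\sqrt{\mathfrak e}\,\big).
\end{equation}
We also have $|z|+|\nabla z|\le Ch^{-1}\sqrt{\mathfrak e}$, and
\begin{equation}\label{comp}
h^2(z^2+|\nabla z|^2)+\jx^{-4}\quad\mbox{is comparable to}\quad v^2+|\nabla v|^2+\jx^{-4}.
\end{equation}

{\bf Step 2.} {\em Almost monotonicity.} Let $I(R):=\int_{B_R}(z^2+|\nabla z|^2)$. We use \eqref{rel} with $\phi=z$. The boundary term is at most $(R+1)I'(R)$. The quadratic term in \eqref{zeq} contributes a multiple of
$$\int_{B_R}hz^2(x\cdot\nabla z+z)=\frac R3\int_{\partial B_R}hz^3-\frac13\int_{B_R}(x\cdot\nabla h)\,z^3.$$
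As $h|z|\le C/\jx$ and $|x\cdot\nabla h|\le Ch$, its modulus is at most $CI'(R)+C\int_{B_R}\jx^{-1}z^2$. The remainder in \eqref{zeq} contributes at most $C\int_{B_R}h^{-2}\jx^{-3/4}\mathfrak e$. In view of \eqref{hb}, there is $C_1>0$ such that
$$I(R)\le(R+C_1)I'(R)+J(R),\quad\mbox{where }J(R):=C_1\int_{B_R}\jx^{-1/2}\,\mathfrak e=O(R^{1/2}).$$
Therefore, the function
\begin{equation}\label{mon}
R\longmapsto\frac{I(R)}{R+C_1}-\int_R^\infty\frac{J(s)}{s^2}\,ds
\end{equation}
is non-decreasing, and it has a limit $L\in[0,\infty]$ as $R\to\infty$.

\vspace{0.2cm}
{\bf Step 3.} {\em We show that $L=0$.} We regard \eqref{eq1} as a linear equation with the bounded drift $\frac12\nabla u$. Interior estimates and Poincar\'e's inequality on unit balls give $V(R)\le C\int_{B_{R+1}}f$. Suppose that $L>0$. Since $E$ is non-increasing, \eqref{comp} yields $V(R)\ge c_0RE(R)-C$ for some $c_0>0$ and all large $R$. By \eqref{hb}, we have $RE(R)\to\infty$. Hence, \eqref{Ec} gives $c(R)\ge c_1E(R)$ for some $c_1>0$ and all large $R$. This means that $(1/E)'(R)\ge c_1/R$, which contradicts \eqref{hb}.

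\vspace{0.2cm}
{\bf Step 4.} {\em Conclusion.} By Step 3, the function in \eqref{mon} is non-positive. Using \eqref{comp} and $h\le C$, we get
\begin{equation}\label{VJ}
V(R)\le C+CR\int_R^\infty\frac{J(s)}{s^2}\,ds\quad\mbox{for }R\ge1.
\end{equation}
On the other hand, $-\Delta h=\frac12h\,(\nabla\psi+\frac12\nabla v)\cdot\nabla v$, so that $|\Delta h|\le C\jx^{-1}|\nabla v|$. Lemma~\ref{lin} (a) and (b) give
\begin{equation}\label{hv}
\|\jx^{-s}\nabla h\|_{L^2}\le C\|\jx^{-s}\nabla v\|_{L^2}\quad\mbox{for every }s\in[0,1].
\end{equation}
Recall that $\nabla\psi=2\nabla h/h$. By \eqref{hv} and \eqref{hb}, if $V(R)=O(R^\beta)$ with $0\le\beta<1$, then $\int_{B_R}\mathfrak e=O(R^{\beta'})$ for every $\beta'>\beta$.

We now alternate this implication with \eqref{VJ}. From $J=O(R^{1/2})$, we obtain $V=O(R^{1/2})$, then $\int_{B_R}\mathfrak e=O(R^{3/4})$ and $J=O(R^{1/4})$. This gives $V=O(R^{1/4})$, then $\int_{B_R}\mathfrak e=O(R^{1/3})$ and $J=O(1)$. Hence, $V$ is bounded, and $\nabla h\in L^2(\R^3)$ by \eqref{hv}. Moreover, $c(r)=O(r^{-2/3})$, so $E$ and $h$ are bounded away from zero. Thus, $\nabla\psi\in L^2(\R^3)$, which ends the proof.
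\end{proof}

\begin{lemma}\label{small}
There exists $\varepsilon_0>0$ such that $u$ is constant if $\nabla u\in L^2(\R^3)$ and $[u]\le\varepsilon_0$.
\end{lemma}

\begin{proof}
As in Step 3 above, $v\in H^1(\R^3)$. We have $\nabla\psi=Kf$, so Lemma~\ref{lin} (a) and (c) give
$$\|\nabla u\|_{L^2}\le\|\nabla\psi\|_{L^2}+\|\nabla v\|_{L^2}\le C\|\jx f\|_{L^2}\le C\,[u]\,\|\nabla u\|_{L^2},$$
where $C$ is an absolute constant. It suffices to take $\varepsilon_0<1/C$.
\end{proof}

We next recall the test function estimate that underlies the theorem of Cao and Titi \cite{CT}. Let $R\ge1$ and $\chi$ be a standard cut-off function that equals $1$ on $B_R$ and is supported in $B_{2R}$. Then,
$$\frac12\int|\nabla u|^2\chi^6=\int\nabla u\cdot\nabla(1+\Delta)(\chi^6)\le\frac CR\int|\nabla u|\,\chi^3.$$
Hence, there is an absolute constant $C$ such that every solution in $\R^3$ satisfies
\begin{equation}\label{univ}
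\int_{B_R}|\nabla u|^2\le CR\quad\mbox{for all }R\ge1.
\end{equation}

\begin{lemma}\label{raddec}
If $u$ is radial, then $c$ and $Z$ are bounded on $[1,\infty)$, and $[u]<\infty$.
\end{lemma}

\begin{proof}
By \eqref{univ}, the function $c=-r\psi'$ is bounded and $\int_R^{2R}rf\,dr\le C$ for $R\geq 1$. Since \eqref{ray} reduces to $(e^{-ir}Z)'=e^{-ir}rf$, we have $Z(r)=e^{i(r-R)}Z(R)+O(1)$ on $[R,2R]$. Recall that $rv'=\re Z-r^{-1}\im Z$. For large $R$, it follows that
$$\frac R8\,|Z(R)|^2-CR\le\int_R^{2R}(rv')^2\,dr=\int_R^{2R}(ru'+c)^2\,dr\le CR.$$
Thus, $Z$ is bounded, and so is $ru'=rv'-c$.
\end{proof}

If $u$ is radial, then $U:=-u'$ satisfies
\begin{equation}\label{Ueq}
U'''+U'+\frac{4U''+2U}{r}=\frac{U^2}{2}\quad\mbox{for }r>0.
\end{equation}
We look for solutions of the form $\int_0^\infty e^{-rs}b(s)\,ds$. With $*$ denoting convolution on $[0,\infty)$, equation \eqref{Ueq} is the Laplace transform of
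\begin{equation}\label{B1}
(b*b)(s)=\int_0^s(4+8t^2)\,b(t)\,dt-2s(1+s^2)\,b(s).
\end{equation}
For $b\in C^1$ with $b(0)=0$, equation \eqref{B1} is equivalent to its derivative, namely,
\begin{equation}\label{B2}
(b*b')(s)=2(1+s^2)\big(b(s)-sb'(s)\big).
\end{equation}

\begin{lemma}\label{borel}
For every $\mu>0$, equation \eqref{B1} has a solution $b\in C^1[0,\infty)$ such that $b(0)=0$, $b'(0)=\mu$ and $0<b(s)\le\mu s$ for all $s>0$.
\end{lemma}

\begin{proof}
For a continuous function $\beta$, let $b(s)=\int_0^s\beta$ and
$$Q[\beta](s):=\frac{(b*\beta)(s)}{2s^2(1+s^2)}=\frac{1}{2(1+s^2)}\iint_{x_1,x_2\ge0,\ x_1+x_2\le1}\beta(sx_1)\,\beta(sx_2)\,dx_1\,dx_2.$$
For $s_1>0$ small, the contraction principle gives a solution $\beta\in C[0,s_1]$ of
$$\beta(s)=\mu-\int_0^sQ[\beta](t)\,dt-s\,Q[\beta](s).$$
Then, $b(s)/s=\mu-\int_0^sQ[\beta]$, which implies \eqref{B2} on $[0,s_1]$. For $s\le2s_1$, at most one of the two factors in the double integral is evaluated beyond $s_1$. Hence, on $[s_1,2s_1]$, equation \eqref{B2} is a linear Volterra equation of the second kind for $\beta$. By repeated doubling, $b$ extends to $[0,\infty)$.

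We claim that $b'>0$ on $[0,\infty)$. Suppose, by contradiction, that $b'$ has a first zero $s_0$, and let $b_0:=b(s_0)$. On $(0,s_0]$, the function $b$ is increasing, and $b(s)/s$ is decreasing by \eqref{B2}. Thus,
$$x\le\phi(x)\le1\quad\mbox{for }x\in[0,1],\quad\mbox{where }\phi(x):=b(s_0x)/b_0.$$
From \eqref{B2}, we have $2(1+s_0^2)\,b_0=(b*b')(s_0)\le b_0^2$, that is, $b_0\ge2(1+s_0^2)$. Let $\mathcal J:=\int_0^1\phi(x)\phi(1-x)\,dx$. Dividing \eqref{B1} at $s=s_0$ by $s_0b_0$, we get
$$b_0\,\mathcal J=\int_0^1(4+8s_0^2x^2)\,\phi(x)\,dx-2(1+s_0^2).$$
Consequently,
\begin{equation}\label{contr}
\Big(1+\mathcal J-2\int_0^1\phi\,dx\Big)+s_0^2\Big(1+\mathcal J-4\int_0^1x^2\phi\,dx\Big)\le0.
\end{equation}
The first bracket equals $\int_0^1(1-\phi(x))(1-\phi(1-x))\,dx\ge0$. With $\phi_1=\phi(x)$ and $\phi_2=\phi(1-x)$, the second bracket equals
$$\int_0^{1/2}\big[2+2\phi_1\phi_2-4x^2\phi_1-4(1-x)^2\phi_2\big]\,dx.$$
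For $x\in[0,1/2]$, we have $2\phi_2\ge1\ge4x^2$, so replacing $\phi_1$ by $x$ does not increase the integrand. The coefficient of $\phi_2$ then becomes $2x-4(1-x)^2\le0$, so we may next replace $\phi_2$ by $1$. Hence, the second bracket is at least
$$\int_0^{1/2}\big[2+2x-4x^3-4(1-x)^2\big]\,dx=1+\frac14-\frac1{16}-\frac76=\frac1{48}.$$
This contradicts \eqref{contr} and proves the claim. Thus, $b>0$ on $(0,\infty)$, and $b(s)/s$ is decreasing by \eqref{B2}.
\end{proof}

\begin{lemma}\label{radfin}
If $u$ is radial and $\nabla u\in L^2(\R^3)$, then $u$ is constant.
\end{lemma}

\begin{proof}
First, let $U$ be any solution of \eqref{Ueq} on $(0,\infty)$ with $rU\in L^2(1,\infty)$. We define $\psi$, $v$, $f$ and $Z$ from a primitive of $-U$. Since $(r^2\psi')'=-r^2f$, the limit $\mu:=-\lim_{r\to\infty}r^2\psi'(r)$ exists. Also, $e^{-ir}Z$ converges as $r\to\infty$. Its limit is zero, because $rv'=-rU-r\psi'\in L^2(1,\infty)$. Integrating the equations for $r^2\psi'$ and $Z$ from infinity, we obtain that
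$$r^2U(r)=\mu-\frac12\int_r^\infty\big[s-r\cos(s-r)-\sin(s-r)\big]\,s\,U^2(s)\,ds.$$
The modulus of the square bracket is at most $3s$, so $r^2U(r)\to\mu$. If $U_1$ and $U_2$ are two such solutions with the same $\mu$, then $d(r):=\sup_{s\ge r}s^2|U_1(s)-U_2(s)|$ satisfies $d(r)\le Cd(r)/r$ for $r\geq 1$. Hence, $U_1=U_2$ for large $r$, and then on $(0,\infty)$.

Now, suppose that $u$ is not constant. For $U=-u'$, we have $\mu=\int_0^\infty r^2f\,dr>0$. Let $b$ be given by Lemma~\ref{borel}. The function $U_\mu(r):=\int_0^\infty e^{-rs}b(s)\,ds$ solves \eqref{Ueq} on $(0,\infty)$, and $r^2U_\mu(r)\to\mu$ as $r\to\infty$. Therefore, $U=U_\mu$. But $U_\mu$ is positive and decreasing on $(0,\infty)$, whereas $U(0)=0$. This contradiction completes the proof.
\end{proof}

\section{The asymptotic profile $-\log\log|x|$ (Proof of Theorem~\ref{th2})}\label{s4}

We first derive \eqref{prof} from information along rays, in a form that also serves in Section~\ref{s5}. Parts (A), (B) and (C) of Theorem~\ref{th2} are then proved in Lemmas~\ref{uniq}, \ref{exist} and \ref{check}, respectively.

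\begin{lemma}\label{asym}
Let $N=3$ and $u$ be a solution of \eqref{eq1}. We assume that
\begin{itemize}
\item[(i)] $c(r)\le1/10$ for all large $r$;
\item[(ii)] $r\max_\theta|\psi_{rr}|\in L^2(1,\infty)$, $|\nabla_\tau v|=O(r^{-3/2})$ and $Z=e^{\psi/2+ir}\mathcal A(\theta)+O(r^{-1/4})$, uniformly in $\theta$, for a continuous function $\mathcal A:S\to\mathbb C$;
\item[(iii)] $|\nabla\psi|\le CE(|x|)/\jx$.
\end{itemize}
If $\mathcal A\equiv0$, then \eqref{hyp} holds. Otherwise, \eqref{prof} holds with $\mathcal B=\mathcal A/\sqrt\kappa$, where $\kappa:=\frac14\M[|\mathcal A|^2]$.
\end{lemma}

\begin{proof}
By (i), we have
\begin{equation}\label{slow}
E(r)\le E(s)\le C\big(\langle r\rangle/\langle s\rangle\big)^{1/10}E(r)\quad\mbox{for }0\le s\le r.
\end{equation}
In particular, $r^{-1/4}=o(E^2)$. From (ii) and (iii), we find that
\begin{equation}\label{fexp}
r^2f=\tfrac12r^2|\nabla\psi|^2+r^2\psi_rv_r+\tfrac14e^\psi\big(|\mathcal A|^2+\re(\mathcal A^2e^{2ir})\big)+O(r^{-1/4}).
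\end{equation}
We integrate by parts, using $v=O(1/r)$, $\psi_r=O(1/r)$ and the first condition in (ii). This gives
$$\int_1^rs^2\psi_sv_s\,ds=O(r^{1/2})\quad\mbox{and}\quad\int_1^re^{\psi}e^{2is}\,ds=O(\log r)\quad\mbox{as }r\to\infty.$$
Thus, \eqref{Ec} yields
\begin{equation}\label{c1}
c(r)=\frac1r\int_1^r\M\Big[\tfrac14e^\psi|\mathcal A|^2+\tfrac12s^2|\nabla\psi|^2\Big]\,ds+O(r^{-1/4}).
\end{equation}
Since $(rE)'=E-cE$, we can rewrite \eqref{c1} as
\begin{equation}\label{c2}
c(r)=\kappa E(r)+\frac1r\int_1^r\mathcal Q(s)\,ds+O(r^{-1/4}),
\end{equation}
where
$$\mathcal Q:=\kappa cE+\tfrac14\M\big[(e^\psi-E)|\mathcal A|^2\big]+\tfrac12r^2\M\big[|\nabla\psi|^2\big].$$
By (iii), both $c$ and $\psi-\M[\psi]$ are $O(E)$. Hence, $\mathcal Q=O(E^2)$, and $c=\kappa E+O(E^2)$ by \eqref{slow}. We define
$$t:=\log r\quad\mbox{and}\quad X(t):=1/E(r),\quad\mbox{so that}\quad \frac{dX}{dt}=\frac cE=\kappa+O(1/X).$$

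$\bullet$ If $\mathcal A\equiv0$, then $X^2=O(t)$. Since $u=-\log X+O(1)$, we obtain \eqref{hyp}.

$\bullet$ Let $\mathcal A\not\equiv0$. By \eqref{c1}, the ratio $c/E$ has a positive lower bound for large $r$. Hence, $X\to\infty$, and then $X\sim\kappa t$ and $c\sim1/t$. With (ii), this proves the second line of \eqref{prof}.

It remains to find the limit of $t^2\mathcal Q$. Let $f_R(x):=R^2(\log R)f(Rx)$. From \eqref{fexp} and \eqref{slow}, we get
$$0\le f_R(x)\le C|x|^{-2}(1+|x|^{-1/10}).$$
Moreover, $f_R$ converges weakly, as $R\to\infty$, to $f_\infty:=|\mathcal B(\theta)|^2/(4|x|^2)$. Therefore, $R\,(\log R)\,\nabla\psi(R\theta)=Kf_R(\theta)$ converges to $Kf_\infty(\theta)$, pointwise and boundedly on $S$. We have $Kf_\infty=\nabla(-\log r+\Phi(\theta))$, since the difference is harmonic in $\R^3$ and vanishes at infinity. It follows that
$$t\,(\psi-\M[\psi])\to\Phi\ \mbox{ uniformly}\quad\mbox{and}\quad t^2r^2\M[|\nabla\psi|^2]\to1+D,\quad\mbox{where }D:=\M[|\nabla_S\Phi|^2].$$
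The equation for $\Phi$ gives $\frac14\M[\Phi|\mathcal B|^2]=D$. Thus,
$$t^2\mathcal Q\to1+D+\tfrac12(1+D)=\tfrac32(1+D).$$
Returning to \eqref{c2}, we arrive at
$$\frac1\kappa\frac{dX}{dt}=1+\frac{3(1+D)+o(1)}{2t},\quad\mbox{whence}\quad\frac{X(t)}{\kappa}=t+\Big(\frac32(1+D)+o(1)\Big)\log t.$$
Since $u=-\log X+O(1/t)$, the first line of \eqref{prof} follows, with $\gamma=-\log\kappa$.
\end{proof}

In the next three lemmas, $N\ge3$ is arbitrary and the constants depend only on $N$ and $k$.

\begin{lemma}\label{uniq}
The assertion of Theorem~\ref{th2} (A) holds if $\varepsilon_0>0$ is small.
\end{lemma}

\begin{proof}
For $j=1,2$, \eqref{der} gives $v_j\in\mathcal H$, $\nabla u_j\in\mathcal H$ and $f_j\in L^2(\R^N)$. By Lemma~\ref{lin}, we have $\nabla u_j=\nabla\Pi v_j+\nabla Tf_j+Kf_j$. If $\Pi v_1=\Pi v_2$, then
$$\|\nabla(u_1-u_2)\|_{\mathcal H}\le C\|f_1-f_2\|_{L^2}\le C\varepsilon_0\|\nabla(u_1-u_2)\|_{\mathcal H}.$$
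The claim follows for $\varepsilon_0<1/C$.
\end{proof}

To construct solutions, we truncate the nonlinearity. For $R\ge2$, let $\mathcal X_R$ be the Banach space of the vector fields $W\in C(\overline B_R;\R^N)$ such that
$$\|W\|_{\mathcal X_R}:=\max_{\overline B_R}\,\jx^n|W|+\|\mathbf 1_{B_R}W\|_{k,*}<\infty.$$
For $\varphi\in\mathcal K$, we consider the equation
\begin{equation}\label{fix}
W=\nabla\varphi+\mathcal F_R(W)\ \mbox{ in }\overline B_R,\quad\mbox{where }\mathcal F_R(W):=Kf+\nabla Tf\ \mbox{ and }\ f:=\tfrac12\mathbf 1_{B_R}|W|^2.
\end{equation}

\begin{lemma}\label{apr}
There exist $\rho_0,C_2>0$, independent of $R$, with the following property. If $W\in\mathcal X_R$ solves \eqref{fix}, and both $\rho:=\|W\|_{\mathcal X_R}$ and $\varepsilon:=\|\varphi\|_{k,*}$ are at most $\rho_0$, then $\rho\le C_2\,\varepsilon$.
\end{lemma}

\begin{proof}
Let $\eta:=\varepsilon+\rho^2$, which we may assume to be positive. It is enough to show that $\rho\le C\eta$. We set $\psi:=(-\Delta)^{-1}f$ and $v:=\varphi+Tf$. In $B_R$, these functions are smooth and solve \eqref{sys}, with $\nabla u=W$.

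The product inequality $\|F^2\|_{H^k(S)}\le C\|F\|_{L^\infty(S)}\|F\|_{H^k(S)}$, used on each sphere, gives $\|f\|_k\le C\rho^2$, because $n\ge1$. By Lemma~\ref{lin} and interior estimates,
\begin{equation}\label{high}
\begin{aligned}
&\|v\|_{k,*}+\|\nabla v\|_{k,*}+\|\nabla\psi\|_{k,*}+\|D^2\psi\|_k\le C\eta,\\
&|\nabla\psi|\le C\eta\jx^{-n}\ \mbox{ in }\R^N\quad\mbox{and}\quad|v|+|\nabla v|\le C\eta\ \mbox{ in }\overline B_1.
\end{aligned}
\end{equation}
In particular, $y/r=r^{n-1}v$ has norm at most $C\eta$ in $H^1((1,\infty);H^k(S))$. Since $H^k(S)\subset C^2(S)$, the function $e_0(r):=r^{-1}\|y(r,\cdot)\|_{C^2(S)}$ satisfies
\begin{equation}\label{e0}
\|e_0\|_{L^2(1,\infty)}+\|e_0\|_{L^\infty(1,\infty)}\le C\eta\quad\mbox{and}\quad|\nabla_\tau v|\le Cr^{-n}e_0(r).
\end{equation}
In view of \eqref{high} and \eqref{e0}, it remains to prove that $|Z|\le C\eta$ on $[1,R)$ for every $\theta$.

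\vspace{0.2cm}
{\bf Case (I).} Let $N\ge4$. Then, \eqref{ray} gives $|Z'-iZ|\le C\rho^2r^{-n}+Ce_0(r)/r$. As $n>1$, the integral of the right-hand side over $(1,\infty)$ is at most $C\eta$.

\vspace{0.2cm}
{\bf Case (II).} Let $N=3$. Let $[1,r_1)\subset[1,R)$ be the maximal interval on which $|Z|^2<\eta$. It is non-empty if $\rho_0$ is small. On this interval, Lemma~\ref{nf} applies with $\Lambda=C\eta$. From \eqref{rem} and \eqref{e0}, we have $|\mathfrak r|\le C\eta r^{-2}+Ce_0/r$. Also, $|p'|+|g'|\le C\eta r^{-2}+C|D^2\psi|$, and $r\max_\theta|D^2\psi|$ has norm at most $C\eta$ in $L^2(1,\infty)$ by \eqref{high}. Hence,
\begin{equation}\label{key}
\Big|\big(e^{-\psi/2-ir}\widetilde Z\big)'\Big|\le e^{-\psi/2}\,\frac{e_1(r)}{r},\quad\mbox{where }\|e_1\|_{L^2(1,\infty)}\le C\eta
\end{equation}
and $e_1$ does not depend on $\theta$.

We now use the sign of the nonlinearity. Since $f\ge0$, the mean $\M[\psi]$ is non-increasing, while $|\psi-\M[\psi]|\le C\eta$ by \eqref{high}. Thus, $\psi(r\theta)-\psi(s\theta)\le C\eta$ whenever $r\ge s$. Integrating \eqref{key}, we obtain that
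$$|\widetilde Z(r)|\le C|\widetilde Z(1)|+C\int_1^r\frac{e_1(s)}{s}\,ds\le C\eta.$$
Therefore, $|Z|\le C\eta\le\frac12\sqrt\eta$ on $[1,r_1)$ if $\rho_0$ is small. This forces $r_1=R$ and ends the proof.
\end{proof}

\begin{lemma}\label{exist}
The assertion of Theorem~\ref{th2} (B) holds if $\varepsilon_1>0$ is small.
\end{lemma}

\begin{proof}
The map $\mathcal F_R:\mathcal X_R\to\mathcal X_R$ is continuous and quadratic. It is also compact. Indeed, on bounded sets, $\mathcal F_R(W)$ is bounded in $W^{1,q}(B_R)$ for all $q<\infty$, and $\Omega^\alpha\mathcal F_R(W)$ is bounded in $H^1(B_R)$ for $|\alpha|\le k$ by Lemma~\ref{lin} (d).

Let $\varepsilon_1<\min\{\rho_0,\rho_0/C_2,\varepsilon_0/C_2\}$. By Lemma~\ref{apr}, none of the maps
$$W\longmapsto W-\mathcal F_R(W)-\lambda\nabla\varphi,\quad \lambda\in[0,1],$$
vanishes on the sphere $\|W\|_{\mathcal X_R}=\rho_0$. For $\lambda=0$, the only zero inside this sphere is $W=0$. Its Leray--Schauder index is $1$, since $\mathcal F_R$ is quadratic. By homotopy invariance, \eqref{fix} has a solution $W_R$ with $\|W_R\|_{\mathcal X_R}\le C_2\|\varphi\|_{k,*}$.

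By interior estimates, $W_R$ converges locally uniformly to some $W$ along a sequence $R\to\infty$. The corresponding sources are bounded by $C\jx^{1-N}$, so they converge in $L^2(\R^N)$ to $f:=\frac12|W|^2$. Thus, $W=\nabla\varphi+Kf+\nabla Tf$ in $\R^N$. Let $v:=\varphi+Tf$, and choose $\psi$ with $\nabla\psi=Kf$ and $\psi(0)=-v(0)$. Then, $(\psi,v)$ is a smooth solution of \eqref{sys}, and $u_\varphi:=\psi+v$ has the required properties. If $N\ge4$, then $|\nabla u_\varphi|\le C\jx^{-n}$ with $n>1$, so $u_\varphi$ has a finite limit at infinity.
\end{proof}

\begin{lemma}\label{check}
The assertion of Theorem~\ref{th2} (C) holds if $\varepsilon_1>0$ is small.
\end{lemma}

\begin{proof}
Let $N=3$ and $u=u_\varphi$. By lower semicontinuity, $\|\nabla u\|_{k,*}\le C\varepsilon_1$. Hence, the estimates in the proof of Lemma~\ref{apr} hold with $R=\infty$ and $\eta\le C\varepsilon_1$. We verify the hypotheses of Lemma~\ref{asym}.

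By \eqref{high}, we have $\jx|\nabla\psi|\le C\varepsilon_1\le1/10$. This gives (i), and \eqref{slow} holds with an absolute constant. Moreover, $e^{-\psi/2}=O(r^{1/20})$. By \eqref{key}, the function $e^{-\psi/2-ir}\widetilde Z$ converges uniformly in $\theta$ to some $\mathcal A(\theta)$, with error $O(r^{-9/20})$. Since $y$ and $e_0$ are bounded, interpolation on $S$ gives $|\nabla_Sy|=O(r^{1/2})$, that is, $|\nabla_\tau v|=O(r^{-3/2})$. With \eqref{high}, this proves (ii). It also shows that $|\nabla v|^2\le C_3E/\jx^2$ for some $C_3$ depending on $u$.

For $\delta>0$, let $\Sigma_\delta:=\sup_{\R^3}\jx|\nabla\psi|/(E+\delta)$, which is finite. Then,
$$f\le|\nabla\psi|^2+|\nabla v|^2\le(C\varepsilon_1\Sigma_\delta+C_3)\,(E+\delta)\,\jx^{-2}.$$
By \eqref{slow}, there is an absolute constant $C$ such that
$$\int_{\R^3}\frac{E(|y|)+\delta}{|x-y|^2\langle y\rangle^2}\,dy\le C\,\frac{E(|x|)+\delta}{\jx}.$$
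Since $\nabla\psi=Kf$, we get $\Sigma_\delta\le C\varepsilon_1\Sigma_\delta+CC_3$. For $\varepsilon_1$ small, we obtain (iii) by letting $\delta\to0$.

If $\mathcal A\equiv0$, then $u$ is constant by Lemma~\ref{asym} and Theorem~\ref{th1} (B), and so $\varphi=0$. Thus, $\mathcal A\not\equiv0$ when $\varphi\ne0$, and Lemma~\ref{asym} gives \eqref{prof}.
\end{proof}

\section{The radial profiles for $N=3$ (Proof of Theorem~\ref{th3})}\label{s5}

Throughout this section, $N=3$. For each $a\in\R$, the radial form of \eqref{sys} has a unique maximal solution that is regular at the origin and satisfies $u(0)=0$ and $v(0)=a$. It depends continuously on $a$, and it can be continued as long as $c$ and $Z$ remain bounded. The set $\mathcal G$ consists of those $a$ for which this solution is entire. Theorem~\ref{th3} follows from Lemmas~\ref{r1} and \ref{r2}.

Consider a subinterval of $[1,\infty)$ on which $c+|Z|\le\Lambda_1$. Since $p=-c/r$, we have
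$$rc'=-c+r^2f=-c+\tfrac12c^2+\tfrac14|Z|^2-c\re Z+\tfrac14\re(Z^2)+O(1/r).$$
Moreover, $|p'|+|g'|+|\mathfrak r|=O(r^{-2})$. With $\widetilde Z$ as in Lemma~\ref{nf}, we define
$$t:=\log r,\quad \xi:=c+\frac1r\Big(c\im Z-\frac18\im(Z^2)\Big)\quad\mbox{and}\quad A:=|\widetilde Z|^2.$$
Then, $\xi-c$ and $A-|Z|^2$ are $O(e^{-t})$, and
\begin{equation}\label{plane}
\frac{d\xi}{dt}=\frac{\xi(\xi-2)}{2}+\frac A4+O(e^{-t}),\qquad\frac{dA}{dt}=-\xi A+O(e^{-t}).
\end{equation}
All the implied constants depend only on $\Lambda_1$.

\begin{lemma}\label{r1}
Let $u$ be a non-constant radial solution of \eqref{eq1}. Then, $Z\to0$ as $r\to\infty$. Moreover, either $c\to0$ and \eqref{prof} holds with $\mathcal B$ constant, or $c\to2$ and \eqref{prof2} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{raddec}, the system \eqref{plane} holds for all $t\ge0$. Since $c\ge0$, the function $A+Ce^{-t}$ is non-increasing for $C$ large, so $A$ has a limit $A_\infty\ge0$. If $A_\infty>0$, then the first equation gives $\liminf_{t\to\infty}\xi\ge A_\infty/4$, and the second one gives $A\to-\infty$, which is impossible. Hence, $A\to0$. The bounded function $\xi$ then satisfies $d\xi/dt=\frac12\xi(\xi-2)+o(1)$, so it converges to $0$ or to $2$.

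$\bullet$ Let $\xi\to2$. The second equation in \eqref{plane} gives $A=O(e^{-t})$. Integrating the first equation from infinity, we get $\xi-2=O(e^{-t})$. Thus, $\psi'=-2/r+O(r^{-2})$, which proves \eqref{prof2}.

$\bullet$ Let $\xi\to0$. Then, condition (i) of Lemma~\ref{asym} holds. Condition (ii), with $\mathcal A$ constant, follows from Lemma~\ref{nf} and $\psi''=O(r^{-2})$. For large $r$, we have
$$rc'\le-c+c^2+(rv')^2\le-\tfrac12c+CE.$$
With \eqref{slow}, this gives $c=O(E)$, which is (iii). Theorem~\ref{th1} (C) rules out \eqref{hyp}. Hence, Lemma~\ref{asym} gives \eqref{prof}.
\end{proof}

\begin{lemma}\label{r2}
The set $\mathcal G$ is compact, and $\mathcal G_0:=\{a\in\mathcal G:\ c(r)\to0\mbox{ as }r\to\infty\}$ is an open subset of $\R$ containing $0$. In particular, $\min\mathcal G<0<\max\mathcal G$, and neither of these numbers belongs to $\mathcal G_0$.
\end{lemma}

\begin{proof}
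For $a\in\mathcal G$, the estimate \eqref{univ} bounds $\nabla u$ in $L^2(B_3)$ and $\Delta^2u+\Delta u$ in $L^1(B_3)$, independently of $a$. By interior regularity, $\nabla u$ is bounded in $W^{2,q}(B_2)$ for every $q<3/2$, and hence in $L^q(B_2)$ for every $q<\infty$. A further interior estimate bounds $\Delta u(0)$. Thus, $\mathcal G$ is bounded.

If $a\in\overline{\mathcal G}$, then by continuous dependence the corresponding solution satisfies $\int_0^Rr^2f\,dr\le C(1+R)$ on its interval of existence. Hence, $c$ and $Z$ cannot blow up at a finite radius, and $a\in\mathcal G$.

Clearly, $0\in\mathcal G_0$. Let $a_0\in\mathcal G_0$, and let $r_0$ be large. By Lemma~\ref{r1} and continuous dependence, we have $c(r_0)<1/2$ and $|Z(r_0)|<1/2$ for all $a$ close to $a_0$. For $r\geq r_0$, as long as $c+|Z|\le3$, the system \eqref{plane} holds with absolute constants. The second equation gives $dA/dt\le Ce^{-t}$, so $A<1$ if $r_0$ is large. The first equation then gives $d\xi/dt\le-\frac14+Ce^{-t}<0$ whenever $\xi=1$, so $\xi<1$. Therefore, $c+|Z|$ never reaches $3$ for $r\ge r_0$. The solution is entire, and $c$ does not converge to $2$. By Lemma~\ref{r1}, we conclude that $a\in\mathcal G_0$.
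\end{proof}

\end{document}
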